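\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dg}{\dot{\gamma}}
\DeclareMathOperator{\spf}{sf}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\ind}{ind}

\title{A Direct Proof of the Morse Index Theorem for\\
Electromagnetic Geodesics of Fixed Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vit\'orio proved that, within a non-zero energy level, the spectral flow of an
electromagnetic geodesic is minus its Maslov index. We give a short proof that
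relies on no other index theorem. It removes the hypothesis on ordinary
conjugate instants and extends the formula to degenerate endpoints.
\end{abstract}

\section{Introduction}

Consider a semi-Riemannian manifold $(M,g)$ carrying a closed $2$-form
$\sigma$, and define the Lorentz force $Y$ by $\sigma[u,w]=g[u,Yw]$. An
\textsl{electromagnetic geodesic} is a solution of
\begin{equation}\label{lorentz}
\frac{D}{dt}\dg=Y\dg .
\end{equation}
Its energy $E=\frac12 g[\dg,\dg]$ is constant. Throughout, $\gamma:[0,T]\to M$
is an electromagnetic geodesic of energy $\kappa\neq0$, with $p=\gamma(0)$ and
$v=\dg(0)$. A prime on a vector field denotes its covariant derivative along
$\gamma$. The linearization of (\ref{lorentz}) is the \textsl{ordinary Jacobi
equation} $\cP X=0$, where
\[
\cP X=X''-YX'+KX,\qquad KX=R(X,\dg)\dg-(\nabla_XY)\dg,
\]
and $R(X,Z)=[\nabla_X,\nabla_Z]-\nabla_{[X,Z]}$. When the energy is prescribed
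and the travel time is free, the relevant notion of conjugacy is the following
one, from \cite{giambo,vitorio}.

\begin{definition}\label{defconjugate}
For $s\in(0,T]$, let $\nu(s)$ be the dimension of the space of smooth fields
$J$ along $\gamma$ such that
\[
\cP J=\frac{1}{2\kappa}\,g[J'(0),v]\,Y\dg,\qquad J(0)=0,\qquad J(s)=0 .
\]
We call $s$ an \textsl{energy-constrained conjugate instant} if $\nu(s)>0$.
\end{definition}

These instants can be counted in two ways. The first count is analytic. Each
arc $\gamma|_{[0,s]}$ is a critical point of a locally defined free-time
action, and the Hessians form a path $Q=\{Q_s\}_{s\in(0,T]}$ of Fredholm
quadratic forms on a fixed Hilbert space (see Sec.~\ref{secvariational}). Such
a path has a spectral flow.

The second count is symplectic. Equation (\ref{lorentz}) defines the
Hamiltonian flow of $E$ on $TM$ for the form $\omega=d\alpha_g+\pi^*\sigma$,
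where $\pi:TM\to M$ is the projection and $\alpha_g$ is the canonical $1$-form,
transferred to $TM$ by $g$. Let $S$ be the generator of this flow. The
linearized flow induces symplectic isomorphisms
\[
\bar\Phi_s:W_0\to W_s,\qquad
W_s=T_{(\gamma(s),\dg(s))}E^{-1}(\kappa)/\langle S\rangle .
\]
The vertical vectors tangent to $E^{-1}(\kappa)$ project onto a Lagrangian
subspace $\bar L_s\subset W_s$. Thus $\ell(s)=\bar\Phi_s^{-1}\bar L_s$ is a
smooth path of Lagrangian subspaces of $W_0$, and it has a Maslov index
relative to $\bar L_0$.

\begin{definition}
Take $\epsilon\in(0,T)$ such that $\nu$ vanishes on $(0,\epsilon]$; we check in
Sec.~\ref{secproofmain} that this is possible. The \textsl{energy-constrained
spectral flow} and \textsl{Maslov index} of $\gamma$ are
\[
\spf_\kappa(\gamma)=\spf(Q,[\epsilon,T]),\qquad
\mu_\kappa(\gamma)=\mu_{\bar L_0}\bigl(\ell|_{[\epsilon,T]}\bigr).
\]
\end{definition}

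\begin{theorem}\label{main}
For all $0<a<b\leq T$,
\begin{equation}\label{mainformula}
\spf(Q,[a,b])=-\mu_{\bar L_0}\bigl(\ell|_{[a,b]}\bigr)
+\tfrac12\bigl(\nu(b)-\nu(a)\bigr).
\end{equation}
In particular, if $T$ is not an energy-constrained conjugate instant, then
\[
\spf_\kappa(\gamma)=-\mu_\kappa(\gamma).
\]
\end{theorem}

The last equality is due to Vit\'orio \cite[Theorem 1.5]{vitorio}, who assumes
in addition that $T$ is not conjugate for the ordinary Jacobi equation. His
proof starts from the fixed-time index theorem of Piccione and Portaluri
\cite{piccioneportaluri} and measures how each side changes under the energy
constraint. This takes a formula for the spectral flow of a restriction, a
theorem on the Maslov index under symplectic reduction \cite{vitorioreduction},
and a computation of Kashiwara indices. The restriction and reduction formulas
are developed further in \cite{vitoriorestriction}. For other approaches to
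indefinite fixed-time problems see \cite{mpp,waterstraat}, and for spectral
flow formulas with general boundary conditions and degenerate endpoints see
\cite{zhu,hpw}.

We use none of these results. Our proof rests on two observations. First, $Q_s$
is just the ordinary index form, taken on fields that vanish at $t=0$ and are
tangent to $\gamma$ at $t=s$. Second, if the initial value is allowed to range
over $v^\perp$, the same form becomes a generating form for $\ell(s)$.
Completing a square then shows that, locally in $s$ and up to non-degenerate
summands, $Q_s$ is minus the coordinate of $\ell(s)$ in a chart of the
Lagrangian Grassmannian. This gives (\ref{mainformula}) at once, with no
crossing forms and no perturbation to general position.

The ingredients have precedents. The substitution behind the first observation
is used for Jacobi fields in \cite[Sec.~5.1]{vitorio}, to compare
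Definition~\ref{defconjugate} with the notion of conjugacy in \cite{art}; here
it is applied to the whole Hessian. Reading the Maslov index from a generating
family is a classical idea \cite{hormander,duistermaat,viterbo,theret}, which
also underlies the $\mathcal L$-derivatives of control theory \cite{agrachev}.
Proposition~\ref{generating} is a Fredholm version of that idea. Its proof
adapts the usual computation of the inertia of a bordered matrix
\cite{chabrillac,maddocks}.

The bifurcation criterion of \cite[Theorem 1.6]{vitorio} follows as it does
there, now without the hypothesis on ordinary conjugacy. Following that paper,
call $t_0\in(0,T)$ an \textsl{energy-constrained bifurcation instant} if there
are distinct electromagnetic geodesics $\gamma_k:[0,T]\to M$ of energy $\kappa$
and instants $t_k,t_k'\to t_0$ such that $\gamma_k(0)=p$, $\dg_k(0)\to v$ and
$\gamma_k(t_k')=\gamma(t_k)$.

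\begin{corollary}\label{bifurcation}
If $\nu(a)=\nu(b)=0$ and $\mu_{\bar L_0}(\ell|_{[a,b]})\neq0$, then $(a,b)$
contains an energy-constrained bifurcation instant. In particular, $(0,T)$
contains one if $\nu(T)=0$ and $\mu_\kappa(\gamma)\neq0$.
\end{corollary}

Sec.~\ref{secabstract} treats generating forms in the abstract.
Sec.~\ref{secvariational} computes $Q_s$ and extends it to fields with a free
initial value. Theorem~\ref{main} and Corollary~\ref{bifurcation} are proved in
Sec.~\ref{secproofs}.

\section{The Maslov index and the spectral flow}\label{secabstract}

\subsection{Generalities.}

Hilbert spaces are real and separable. A bounded quadratic form $Q[x]=Q[x,x]$
is identified with the self-adjoint operator representing it, and is called
Fredholm if that operator is. Its restriction to a closed subspace of finite
codimension is then Fredholm too. In finite dimensions, $\ind Q$ is the number
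of negative eigenvalues and $\sig Q=\ind(-Q)-\ind Q$.

Let $L_0,N$ be transverse Lagrangian subspaces of a finite-dimensional
symplectic space. A Lagrangian $L$ transverse to $N$ is the graph of a linear
map $C:L_0\to N$, and its coordinate is the quadratic form
$\varphi_{L_0,N}(L)=\omega[C\,\cdot\,,\cdot\,]$ on $L_0$. The Maslov index
$\mu_{L_0}$ of continuous Lagrangian paths is additive under concatenation, and
\begin{equation}\label{chart}
\mu_{L_0}(\ell)=\tfrac12\sig\varphi_{L_0,N}(\ell(b))
-\tfrac12\sig\varphi_{L_0,N}(\ell(a))
\end{equation}
whenever $\ell(s)$ is transverse to $N$ for all $s\in[a,b]$. These two
properties determine it \cite[Corollary 5.2.4]{maslovbook}. The conventions are
those of \cite{vitorio}.

The spectral flow of a norm-continuous path of Fredholm forms, with arbitrary
endpoints, is taken in the sense of \cite{phillips}. We need only its formal
properties; see \cite{phillips,book} and, for the last one,
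\cite[Theorem 1.1]{huwu}.
\begin{enumerate}
\item[(S1)] It is additive under concatenation and under direct sums.
\item[(S2)] It vanishes on paths of invertible operators.
\item[(S3)] In finite dimensions, $\spf(Q,[a,b])=\ind Q_a-\ind Q_b$.
\item[(S4)] The paths $Q_s$ and $U_s^*Q_sU_s$ have the same spectral flow if
$U_s$ is a norm-continuous path of isomorphisms.
\end{enumerate}

\subsection{Generating forms.}

Let $F$ be a finite-dimensional Euclidean space. Equip $F\times F$ with the
symplectic form and the Lagrangian
\[
\omega_0[(u_1,\xi_1),(u_2,\xi_2)]
=\langle\xi_1,u_2\rangle-\langle u_1,\xi_2\rangle,
\qquad L_0=\{0\}\times F .
\]
Let $H$ be a Hilbert space, let $e$ be the projection of the orthogonal sum
$F\oplus H$ onto $F$, and let $\hat Q$ be a quadratic form on $F\oplus H$. Call
$x\in F\oplus H$ \textsl{stationary} if $\hat Q[x,z]=0$ for all $z\in H$. In
that case there is a unique $\xi(x)\in F$ such that
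\[
\hat Q[x,z]=-\langle\xi(x),ez\rangle\qquad\text{for all }z\in F\oplus H .
\]
We say that $\hat Q$ \textsl{generates} a Lagrangian $L\subset F\times F$ if
$x\mapsto(ex,\xi(x))$ maps the stationary vectors bijectively onto $L$.

\begin{proposition}\label{generating}
Let $\{\hat Q_s\}_{s\in[a,b]}$ be a continuous path of Fredholm forms on
$F\oplus H$ generating a continuous Lagrangian path $\ell(s)$, and let
$Q_s=\hat Q_s|_H$. Then
\[
\spf(Q,[a,b])=-\mu_{L_0}(\ell)+\tfrac12\bigl(\dim\ker Q_b-\dim\ker Q_a\bigr).
\]
\end{proposition}

\begin{proof}
For $c\in\R$, the Lagrangian $N_c=\{(u,cu):u\in F\}$ is transverse to $L_0$. A
given Lagrangian is transverse to $N_c$ for all but at most $\dim F$ values of
$c$: if it contains $(u_1,c_1u_1)$ and $(u_2,c_2u_2)$, then
$(c_1-c_2)\langle u_1,u_2\rangle=0$. Transversality is an open condition, and
both sides of the formula are additive under concatenation. After subdividing
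$[a,b]$, we may therefore assume that one $N_c$ is transverse to every
$\ell(s)$.

Let $A_s$ be the operator representing $\hat Q_s[x]+c|ex|^2$. For $\eta\in F$,
\begin{equation}\label{solve}
A_sx=-\eta\quad\Longleftrightarrow\quad
x\text{ is stationary for $\hat Q_s$ and }\ \xi(x)=\eta+c\,ex .
\end{equation}
If $A_sx=0$, then $(ex,\xi(x))\in\ell(s)\cap N_c=\{0\}$, so $x=0$. Being
self-adjoint and Fredholm, $A_s$ is thus invertible. Put $G_s=eA_s^{-1}|_F$, a
symmetric operator on $F$. By (\ref{solve}),
\[
\ell(s)=\bigl\{(0,\eta)-(G_s\eta,\,cG_s\eta):\eta\in F\bigr\},
\qquad\text{so that}\qquad \varphi_{L_0,N_c}(\ell(s))=G_s .
\]

Now consider the form $\langle A_sx,x\rangle+2\langle x,\eta\rangle$ in the
variables $(x,\eta)\in(F\oplus H)\times F$. Writing $x=u+y$ with $u\in F$ and
$y\in H$, we can split it in two ways:
\begin{align*}
\langle A_sx,x\rangle+2\langle x,\eta\rangle
&=\langle A_s\tilde x,\tilde x\rangle-\langle G_s\eta,\eta\rangle,
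&\tilde x&=x+A_s^{-1}\eta,\\
\langle A_sx,x\rangle+2\langle x,\eta\rangle
&=2\langle u,\tilde\eta\rangle+Q_s[y],
&\tilde\eta&=\eta+eA_s\bigl(y+\tfrac12u\bigr).
\end{align*}
The substitutions $(x,\eta)\mapsto(\tilde x,\eta)$ and
$(x,\eta)\mapsto(x,\tilde\eta)$ are invertible and continuous in $s$. In each
line, the first summand on the right is represented by an invertible operator.
Hence $\dim\ker Q_s=\dim\ker G_s$ and, by (S1)--(S4),
\[
\spf(Q,[a,b])=\spf(-G,[a,b])=\ind(-G_a)-\ind(-G_b).
\]
Since $2\ind(-G_s)=\dim F+\sig G_s-\dim\ker G_s$, the result follows from
(\ref{chart}).
\end{proof}

\section{The variational setup}\label{secvariational}

We use parallel transport along $\gamma$ to identify each $T_{\gamma(t)}M$ with
$T_pM$. Any other choice of frame changes $Q_s$ by a continuous path of
isomorphisms, which by (S4) does not affect the spectral flow. For $H^1$ fields
$X,Z$ along $\gamma|_{[0,s]}$, the ordinary index form is
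\[
I_s[X,Z]=\int_0^s\Bigl(g[X',Z']+g[YX'-KX,Z]\Bigr)dt .
\]
If $X$ is smooth, integration by parts gives
\begin{equation}\label{green}
I_s[X,Z]=g[X',Z]\Big|_0^s-\int_0^s g[\cP X,Z]\,dt .
\end{equation}

\subsection{The free-time action and its Hessian.}

We first spell out the definition of $Q_s$. Choose a ball $\mathcal U$ about
$0\in T_pM$ so small that $\psi(t,y)=\exp_{\gamma(t)}y$ embeds $\mathcal U$ in
$M$ for each $t\in[0,T]$. As $\sigma$ is closed, $\psi^*\sigma=d\theta$ for a
$1$-form $\theta$ on $[0,T]\times\mathcal U$. Given
$h\in H^1_0([0,1],\mathcal U)$, put $\tilde x(t)=(t,h(t/s))$ and
$x=\psi\circ\tilde x:[0,s]\to M$. The free-time action of this curve, traversed
in time $rs$ with $r>0$, is
\[
\cF_s(h,r)=\int_0^s\Bigl(\frac{1}{2r}g[\dot x,\dot x]+r\kappa\Bigr)dt
+\int_{\tilde x}\theta .
\]
After rescaling to $[0,1]$, the integrand is a quadratic polynomial in $\dot h$
with coefficients smooth in $(s,t,h,r)$. So $\cF_s(h,r)$ is smooth in
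$(s,h,r)$. If $x$ is smooth and is varied by a field $V$, and $r$ is varied by
$B\in\R$, the first variation is
\begin{equation}\label{first}
-\int_0^s g\Bigl[\frac1r\frac{D}{dt}\dot x-Y\dot x,\,V\Bigr]dt
+B\int_0^s\Bigl(\kappa-\frac{1}{2r^2}g[\dot x,\dot x]\Bigr)dt .
\end{equation}
Weak solutions of the Euler--Lagrange equation are smooth. Thus $(h,r)$ is
critical exactly when $t\mapsto x(t/r)$ is an electromagnetic geodesic of
energy $\kappa$.

By definition, $Q_s$ is the Hessian of $\cF_s$ at the critical point $(0,1)$, a
form on
\[
H=H^1_0([0,1],T_pM)\times\R .
\]
Let $V(t)=h(t/s)$. For smooth $h$, differentiating (\ref{first}) in the
direction $(h,B)$ gives
\[
Q_s[(h,B)]=-\int_0^s g[\cP V-BY\dg,V]\,dt
+B\int_0^s\bigl(2\kappa B-g[V',\dg]\bigr)dt .
\]
Integrating by parts and using density, we get for all $(h,B)\in H$
\begin{equation}\label{hessian}
Q_s[(h,B)]=I_s[V,V]+2B\int_0^s g[V,Y\dg]\,dt+2\kappa sB^2 ,
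\end{equation}
in agreement with \cite[Secs.~4 and 7]{vitorio}.

\subsection{Freeing the initial point.}

Let $F=v^\perp\subset T_pM$. Since $\kappa\neq0$, we have $T_pM=\R v\oplus F$
and $g$ is non-degenerate on $F$. Fix any Euclidean product
$\langle\cdot,\cdot\rangle$ on $F$. The formula
\begin{equation}\label{trivialization}
(u,h,B)\ \longmapsto\ X(t)=(1-t/s)\,u+h(t/s)-B\,t\,\dg(t)
\end{equation}
identifies $F\oplus H$ with
\[
\cX_s=\bigl\{X\in H^1([0,s],T_pM)\;:\;X(0)\in F,\ \ X(s)\in\R\dg(s)\bigr\},
\]
and under this identification $eX=X(0)$. On this space we define
\[
\hat Q_s[X,Z]=I_s[X,Z]-\tfrac12\sigma[X(0),Z(0)] .
\]

\begin{lemma}\label{extension}
The form $\hat Q_s$ is symmetric, and its restriction to $H$ is $Q_s$.
\end{lemma}

\begin{proof}
The curvature term in $I_s$ is symmetric. So the integrand of
$I_s[X,Z]-I_s[Z,X]$ is
\[
(\nabla_X\sigma)[Z,\dg]+(\nabla_Z\sigma)[\dg,X]-\sigma[X',Z]-\sigma[X,Z'] .
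\]
Since $d\sigma=0$, the first two terms add up to $-(\nabla_{\dg}\sigma)[X,Z]$,
and the whole expression is $-\frac{d}{dt}\sigma[X,Z]$. As $X(s)$ and $Z(s)$
lie on one line, its integral is $\sigma[X(0),Z(0)]$. This proves the symmetry.

Let $\tau(t)=t\dg(t)$. From (\ref{lorentz}) we get $\cP\dg=0$, and then
$\cP\tau=Y\dg$. For $V$ vanishing at both ends, (\ref{green}) and
$g[Y\dg,\dg]=0$ give
\[
I_s[\tau,V]=-\int_0^s g[V,Y\dg]\,dt,\qquad I_s[\tau,\tau]=2\kappa s .
\]
Expanding $\hat Q_s[V-B\tau]$ now yields (\ref{hessian}).
\end{proof}

\begin{lemma}\label{fredholm}
The $\hat Q_s$, $s\in(0,T]$, are a continuous path of Fredholm forms on
$F\oplus H$. For small $s$, the form $Q_s$ is non-degenerate.
\end{lemma}

\begin{proof}
In terms of $z(t)=X(st)=(1-t)u+h(t)-Bst\,\dg(st)$, we have
\[
s\,\hat Q_s[X]=\int_0^1\Bigl(g[\dot z,\dot z]+s\,g[Y(st)\dot z,z]
-s^2g[K(st)z,z]\Bigr)dt ,
\]
which is norm-continuous in $s$. The first term is represented by an invertible
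operator on the finite-codimensional subspace $\{u=0,\,B=0\}$. The other two
terms are compact, because $H^1\hookrightarrow L^2$ is. So $\hat Q_s$ is
Fredholm. As $s\to0$, the form $(h,B)\mapsto s\,Q_s[(h,B/s)]$ converges in norm
to
\[
\int_0^1 g[\dot h-Bv,\dot h-Bv]\,dt=\int_0^1 g[\dot h,\dot h]\,dt+2\kappa B^2,
\]
which is represented by an invertible operator on $H$.
\end{proof}

\section{Proofs of the main results}\label{secproofs}

\subsection{Proof of Theorem \ref{main}.}\label{secproofmain}

We show that $\hat Q_s$ generates $\ell(s)$, beginning with a description of
$\ell(s)$ in suitable coordinates. The Levi-Civita connection splits
$T_{(\gamma,\dg)}TM$ as $T_\gamma M\times T_\gamma M$, the second factor being
vertical. In this splitting one has the standard formulas
\begin{gather*}
\omega[(u_1,w_1),(u_2,w_2)]=g[w_1,u_2]-g[u_1,w_2]+\sigma[u_1,u_2],\\
S=(\dg,Y\dg),\qquad dE[(u,w)]=g[w,\dg],
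\end{gather*}
and the linearized flow sends $(X(0),X'(0))$ to $(X(t),X'(t))$ for each
solution of $\cP X=0$. Since the flow preserves $E$, the function $g[X',\dg]$
is constant for such $X$.

Every class in $W_0=(T_pM\times F)/\R(v,Yv)$ has a unique representative
$(u,w)\in F\times F$. Define $\xi\in F$ by
\begin{equation}\label{momentum}
\langle\xi,\cdot\,\rangle=g[w,\cdot\,]+\tfrac12\sigma[u,\cdot\,]
\qquad\text{on }F .
\end{equation}
The coordinates $(u,\xi)$ identify $(W_0,\omega,\bar L_0)$ with
$(F\times F,\omega_0,L_0)$. The vectors representing elements of $\bar L_s$
fill the subspace $\R S+(\{0\}\times\dg(s)^\perp)=\R\dg(s)\times\dg(s)^\perp$.
Hence, by uniqueness for the initial value problem, $X\mapsto(X(0),X'(0))$ is a
bijection from the space of fields satisfying
\begin{equation}\label{jacobi}
X\in\cX_s,\qquad \cP X=0,\qquad g[X',\dg]\equiv0
\end{equation}
onto the set of representatives $(u,w)\in F\times F$ of the elements of
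$\ell(s)$.

Now we find the stationary vectors of $\hat Q_s$. Testing against fields that
vanish at both ends shows that a stationary $X$ solves $\cP X=0$ weakly, so it
is a smooth solution. For any solution $X\in\cX_s$ and any $Z\in\cX_s$, formula
(\ref{green}) gives
\[
\hat Q_s[X,Z]=g[X'(s),Z(s)]-g[X'(0),Z(0)]-\tfrac12\sigma[X(0),Z(0)] .
\]
This vanishes for all $Z$ with $Z(0)=0$ if and only if $g[X'(s),\dg(s)]=0$. So
the stationary vectors are exactly the fields (\ref{jacobi}). For these, the
same formula says that $\xi(X)$ is the coordinate (\ref{momentum}) of
$(X(0),X'(0))$. Thus $\hat Q_s$ generates $\ell(s)$.

Finally, $\ker Q_s$ consists of the stationary vectors that lie in $H$. Write
an element of $H$ as $X=J-Bt\dg$ with $J(0)=J(s)=0$. Conditions (\ref{jacobi})
then read $\cP J=BY\dg$ and $g[J'(0),v]=2\kappa B$. Hence
$\dim\ker Q_s=\nu(s)$, which vanishes for small $s$ by Lemma~\ref{fredholm}.

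By Lemmas~\ref{extension} and~\ref{fredholm}, Proposition~\ref{generating}
applies, and it gives (\ref{mainformula}). The last assertion of the theorem is
the case $[a,b]=[\epsilon,T]$. \qed

\subsection{Proof of Corollary \ref{bifurcation}.}

As in \cite{vitorio}, we invoke the theorem of Fitzpatrick, Pejsachowicz and
Recht \cite[Theorem 1]{fpr}. It concerns a $C^2$ family $\{\cF_s\}_{s\in[a,b]}$
of functionals on an open subset of a Hilbert space, with a common critical
point $z_0$ at which the Hessians are Fredholm, and non-degenerate for $s=a,b$.
If the spectral flow of the Hessians is not zero, then there are
$s_k\to t_0\in(a,b)$ and critical points $z_k\neq z_0$ of $\cF_{s_k}$ with
$z_k\to z_0$.

By Theorem~\ref{main}, this applies to the free-time actions, with $z_0=(0,1)$.
The points $z_k=(h_k,r_k)$ give electromagnetic geodesics $\gamma_k$ of energy
$\kappa$ with $\gamma_k(0)=p$ and $\gamma_k(r_ks_k)=\gamma(s_k)$. We have
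$h_k\to0$ uniformly and, along a subsequence, $\dot h_k(t_*)\to0$ at some
$t_*\in(0,1)$. Thus $\dg_k(r_ks_kt_*)\to\dg(t_0t_*)$ in $TM$. By continuous
dependence on initial data, $\gamma_k$ extends to $[0,T]$ for large $k$, and
$\dg_k(0)\to v$.

Since $\gamma$ is injective near $t_0$, the equality $\gamma_k=\gamma$ for a
large $k$ would force $r_k=1$ and then $h_k=0$, contrary to $z_k\neq z_0$. So
$\dg_k(0)\neq v$ for large $k$, and a further subsequence consists of distinct
curves. Take $t_k=s_k$ and $t_k'=r_ks_k$. \qed

\end{document}
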